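# Helicity and chaos in no-slip billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A no-slip billiard describes a rough elastic ball that trades linear for angular momentum when it bounces. Simulations of these systems look chaotic, but elliptic periodic orbits occur even among dispersing scatterers and have stood in the way of a proof. We show that flat no-slip billiards of positive metric entropy exist in every dimension $n\ge3$ and for every moment of inertia. The starting point is a conservation law: the velocities form a matrix in $\mathfrak{so}(n+1)$ on which collisions act by conjugation. In odd dimensions its spectrum bounds the speed of the center from below. It follows that every odd-dimensional Sinai table with finite horizon is chaotic on all but a small part of its phase space when the moment of inertia is small. For spherical scatterers in dimension 3 we treat arbitrary moments of inertia, under an explicit condition on the gaps that is sharp for equal spheres.

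## 1. Introduction

A slippery ball thrown into a periodic array of convex obstacles moves chaotically. Each bounce spreads a beam of nearby trajectories, and the Liouville measure has positive entropy [S, SC]. Suppose now that the ball is made of ideal rubber, so that each bounce conserves energy but mixes its velocity with its spin. Is the motion still chaotic?

The model for such a ball is the *no-slip billiard*, studied by Garwin [G] and by Broomhead and Gutkin [BG], and derived in all dimensions in [CF]. Wojtkowski [W2] found that the no-slip Sinai billiard in the plane can have elliptic periodic orbits. Cox, Feres and Zhang [CFZ] showed that no choice of scatterer curvature removes them. The numerical work in [ACW] shows elliptic islands inside what appears to be a large chaotic component. Chumley, Cook, Cox and Feres [CCCF] studied dimensions 3 and higher, and proposed looking for limit theorems in cylinders whose transverse dynamics is chaotic. As far as we know, however, positive metric entropy has not been proved for any no-slip billiard with nonzero moment of inertia in a Euclidean domain or a flat torus.

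The obstruction comes from states in which the ball spins quickly and moves slowly. There the spin dominates the bounce, and a convex obstacle need not disperse. In the plane, nothing is known to keep a trajectory away from these states.

This paper has two goals. The first is to show that no-slip billiards in dimension $n\geq3$ have integrals of motion besides the energy, whatever the shape of the table. In dimension 3 the new integral is $|u\cdot\omega|$, where $u$ is the velocity of the center and $\omega$ the angular velocity. The same argument proves invariance of the Liouville measure in all dimensions, which was left open in [CCCF]. The second goal is to use these integrals to exclude the slow states and prove positive entropy. The result covers the homogeneous ball in dimension 3 and is stable under perturbation of the table.

We use the method of increasing quadratic forms, which is classical for billiards; see [W1, LW]. Small perturbations of the reflection law of planar dispersing billiards were treated in [Z, DZ]. Here the spin adds neutral directions, and in dimension 3 the reflection law may be far from specular. The entropy estimates follow the idea of Mañé's proof of Pesin's formula [M]. We give them directly, so no stable manifold theory for maps with singularities is needed.

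Section 2 states the results, and Section 3 proves the conservation law. Section 4 gives a criterion for chaos, which is applied in Sections 5 and 6. Section 7 lists some questions that remain open.

## 2. Main definitions and results

The moving particle is a ball of radius $r$ in $\mathbb R^n$ with rotationally symmetric mass distribution. Its center ranges over a table $\mathcal B$, which is a compact domain with piecewise smooth boundary in $\mathbb R^n$ or in a flat torus. We write $\nu_a$ for the unit normal at $a\in\partial\mathcal B$ pointing into $\mathcal B$.

Let $u\in\mathbb R^n$ be the velocity of the center and $U\in\mathfrak{so}(n)$ the angular velocity. The kinetic energy is proportional to
$$|u|^2+\tfrac12(\gamma r)^2\operatorname{Tr}(UU^\dagger),$$
where $\gamma>0$ is the mass distribution parameter. A homogeneous ball has $\gamma^2=2/(n+2)$. Between collisions $u$ and $U$ are constant. The *no-slip collision* at $a$ is the linear involution, orthogonal for the kinetic energy, whose fixed space is $\{u=rU\nu_a\}$; see [CF, CCCF].

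**Definition 1 (Velocity matrix).** Write $\mathbb R^{n+1}=\mathbb Re_0\oplus\mathbb R^n$. The *velocity matrix* of the ball is
$$X=\begin{pmatrix}0&-u^\dagger\\ u&\gamma rU\end{pmatrix}\in\mathfrak{so}(n+1).$$

Thus $u=Xe_0$, and the energy is proportional to $|X|^2=\frac12\operatorname{Tr}(XX^\dagger)$. We use this norm for all matrices. Put
$$\gamma=\tan\alpha,\qquad c=\cos\alpha,\qquad s=\sin\alpha,\qquad \beta=2\alpha,$$
and define a unit vector and a reflection of $\mathbb R^{n+1}$ by
$$m_a=c\,\nu_a-s\,e_0,\qquad R_a=I-2m_am_a^\dagger.$$

The billiard map $T$ acts on the post-collision states
$$M=\{(a,X):a\in\partial\mathcal B,\ |X|=1,\ u\cdot\nu_a>0\}.$$
The Liouville measure $\mu$ is the probability measure proportional to $(u\cdot\nu_a)\,da\,dX$. For $D\in\mathfrak{so}(n+1)$ with $|D|=1$, the *level* $M_D$ consists of the states for which $X$ is conjugate to $D$ under $O(n+1)$. Its probability measure $\mu_D$ is given by the same formula, with $dX$ the invariant measure on the conjugacy class. The $\mu_D$ are the conditional measures of $\mu$.

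**Theorem 2.** *The no-slip collision at $a$ is the map $X\mapsto R_aXR_a$. The billiard map preserves $\mu$, each level $M_D$, and each measure $\mu_D$. In dimension 3 the helicity $u\cdot\omega$ is multiplied by $-1$ at every collision. For $n\ge3$, no no-slip billiard is ergodic with respect to $\mu$.*

The natural phase spaces are therefore the levels. Let $\sigma(D)$ be the smallest singular value of $D$. On $M_D$ we have
$$|u|=|Xe_0|\ge\sigma(D).\tag{1}$$
When $n$ is odd, almost every $D$ is invertible, so the speed of the center is bounded below along almost every trajectory.

**Definition 3 (Sinai tables).** Take a lattice-periodic family of pairwise disjoint compact convex *scatterers* in $\mathbb R^n$, finite in number modulo the lattice. Assume that their boundaries are smooth with positive principal curvatures, and that every line meets the interior of some scatterer (*finite horizon*). The complement of their interiors, modulo the lattice, is a *Sinai table*.

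We draw trajectories in the covering space $\mathbb R^n$. By compactness there are constants $0<L_{\min}\le L_{\max}$ such that distinct scatterers are at least $L_{\min}$ apart and no segment in $\mathcal B$ is longer than $L_{\max}$. These constants can be chosen uniformly over all $C^2$-small perturbations of the table. An orbit is *regular* if it is never tangent to a scatterer. Almost every orbit on each level is regular.

**Definition 4 (Chaotic levels).** A level $M_D$ is *chaotic with rate* $\chi>0$ if the following hold.

1. At every point of $M_D$ with regular forward orbit there is an $(n-1)$-dimensional tangent subspace whose nonzero vectors $\zeta$ satisfy $\limsup_k k^{-1}\log|dT^k\zeta|\ge\chi$. The same holds for $T^{-1}$.
2. On every invariant subset of positive $\mu_D$-measure, with the normalized measure, $T$ has entropy at least $(n-1)\chi$.

In particular, almost every point of a chaotic level has $n-1$ Lyapunov exponents that are at least $\chi$, and $n-1$ that are at most $-\chi$.

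Let $h_0>0$ be the integral of the sum of the positive Lyapunov exponents of the ordinary, specular billiard map on $\mathcal B$. This is the entropy of that map [C].

**Theorem 5.** *Let $\mathcal B$ be a Sinai table of odd dimension $n\ge3$. There is $\chi>0$ with the following property. For each $\sigma_0>0$ and all sufficiently small $\gamma$, every level with $\sigma(D)\ge\sigma_0$ is chaotic with rate $\chi$. Thus chaotic levels fill a set whose Liouville measure tends to 1 as $\gamma\to0$. Moreover,*
$$\liminf_{\gamma\to0}h_\mu(T)\ge h_0.$$

A homogeneous ball does not have small $\gamma$. To treat it we look, in dimension 3, near the *screw states* $\gamma r\omega=\pm u$, which maximize $|u\cdot\omega|$ at given energy.

Call $\theta\in(0,\pi)$ a *coplanar angle* of the table if some plane is tangent to three scatterers at points $a_1,a_2,a_3$ such that the broken line $a_1a_2a_3$ lies in $\mathcal B$ and turns through the angle $\theta$ at $a_2$.

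**Theorem 6.** *Let $\gamma>0$, and let $\mathcal B$ be a Sinai table of dimension 3 whose scatterers are round balls. Suppose that*

*(a) each scatterer, when dilated about its center by the factor $\sqrt{1+\gamma^2}$, is disjoint from the other (undilated) scatterers;*

*(b) $\beta$ is not a coplanar angle of $\mathcal B$.*

*Then there are $\varepsilon,\chi>0$ such that every level in the region*
$$2\gamma r|u\cdot\omega|\ge(1-\varepsilon)\left(|u|^2+\gamma^2r^2|\omega|^2\right)$$
*is chaotic with rate $\chi$. In particular $h_\mu(T)>0$. The same holds for all tables sufficiently $C^2$-close to $\mathcal B$.*

In both theorems the remaining Lyapunov exponents on the levels considered tend uniformly to zero, as $\gamma\to0$ and $\varepsilon\to0$ respectively (Proposition 12). The next statement shows that (b) is mild and that the constant in (a) cannot be lowered.

**Proposition 7.** *A Sinai table of round balls in dimension 3 has only finitely many coplanar angles. If all the balls have radius $\varrho$ and the smallest gap between them is $d$, then (a) says that*
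$$d>\varrho\left(\sqrt{1+\gamma^2}-1\right).$$
*Under the opposite strict inequality, the level of screw states contains an elliptic orbit of period 2, so property 1 of Definition 4 fails there.*

For the homogeneous ball the critical gap is $(\sqrt{7/5}-1)\varrho\approx0.183\,\varrho$.

**Corollary 8.** *For every $n\ge3$ and every $\gamma>0$ there is a table with smooth boundary in a flat $n$-torus whose no-slip billiard has $h_\mu(T)>0$.*

## 3. More definitions and basic facts

We begin with the conservation law.

*Proof of Theorem 2.* Conjugation by $R=R_a$ is an orthogonal involution of $\mathfrak{so}(n+1)$. It fixes $X$ exactly when $Xm_a$ is parallel to $m_a$, which for skew-symmetric $X$ means $Xm_a=0$. Now
$$Xm_a=s\,(rU\nu_a-u)-c\,(u\cdot\nu_a)e_0.$$
This vanishes exactly when $u=rU\nu_a$, since that equation implies $u\cdot\nu_a=0$. An orthogonal involution is determined by its fixed space, so conjugation by $R$ is the no-slip collision.

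Using $Re_0=\cos\beta\,e_0+\sin\beta\,\nu_a$, we find the outgoing velocity
$$u^+=RXRe_0=\cos\beta\,u-(1+\cos\beta)(u\cdot\nu_a)\nu_a+\sin\beta\,\gamma rU\nu_a.\tag{2}$$
In particular $u^+\cdot\nu_a=-u\cdot\nu_a$. For fixed $X$, free flight preserves $|u\cdot\nu_a|\,da$, which is a multiple of Lebesgue measure on the lines parallel to $u$. For fixed $a$, the collision preserves $|u\cdot\nu_a|$, and it preserves $dX$ both on the unit sphere and on each conjugacy class. This proves the invariance statements.

When $n=3$ we have $Ux=\omega\times x$, and the Pfaffian of $X$ is $\gamma r\,u\cdot\omega$. It changes sign at each collision because $\operatorname{Pf}(RXR)=\det R\,\operatorname{Pf}X$. Finally, for $n\ge3$ the invariant polynomial $\operatorname{Tr}X^4$ is not constant on the unit sphere, so $\mu$ is not ergodic. ∎

In a cylinder with axis $e$, the theorem gives $Xe\mapsto R_aXe$. Up to a sign convention, this is the reflection found in [CCCF] for the longitudinal velocities.

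We will use three further facts.

- The smooth involution $(a,X)\mapsto(a,-R_aXR_a)$ conjugates $T$ to $T^{-1}$. It preserves $\mu_D$, because $-D$ is conjugate to $D$.
- On a level of a Sinai table with $D$ invertible, $\|dT\|$ is at most a constant divided by the value of $u\cdot\nu$ at the next collision. Hence $\log^+\|dT^{\pm1}\|$ is integrable and Oseledets' theorem applies.
- The entropy $h_\mu(T)$ is the average of the entropies $h_{\mu_D}(T)$, as for any decomposition into invariant measures.

From now on $\mathcal B$ is a Sinai table and $D$ is invertible. A *frame* for $X$ is an element $g\in O(n+1)$ with $X=gDg^{-1}$. The direction of motion is
$$v(g)=\frac{gDg^{-1}e_0}{|gDg^{-1}e_0|}.$$
By (1), this is a smooth function of $g$ and $D$. The motion lifts to frames as follows:
$$a_{k+1}-a_k=L_kv_k,\qquad v_k=v(g_k),\qquad g_k=R_{a_k}g_{k-1}.\tag{3}$$
Here $a_k$ is the $k$th collision point and $L_k>0$ is the length of the $k$th flight.

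Fix $a\in\partial\mathcal B$. For a unit vector $v\in\mathbb R^n$ with $v\cdot\nu_a\ge0$, let $\rho_v$ be the rotation in the plane of $\nu_a$ and $v$ that takes $\nu_a$ to $v$. It fixes $e_0$, and $|\rho_v-\rho_{v'}|\le C_0|v-v'|$ for a constant $C_0$. Each state of $M_D$ at $a$ can be written uniquely as $X=\rho_vX_*\rho_v^{-1}$, where $X_*e_0$ is a positive multiple of $\nu_a$. We call the set of states with given $a$ and $X_*$ a *fan*. On a fan we use the frames $\rho_vg_*$, where $g_*$ is a fixed frame for $X_*$.

**Proposition 9.** *The conditional measure of $\mu_D$ on a fan is proportional to $(v\cdot\nu_a)\,dv$.*

*Proof.* The measure $dX$ is invariant under the subgroup $SO(n)$ fixing $e_0$, and the map $X\mapsto v$ is equivariant. Hence $v$ is uniformly distributed under $dX$, and $\rho_v$ carries the conditional measure over $\nu_a$ to the one over $v$. So $v$ and $X_*$ are independent under $dX$. It remains to multiply by $u\cdot\nu_a=|X_*e_0|\,(v\cdot\nu_a)$. ∎

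## 4. Separation of nearby trajectories

The map $T$ is singular at tangencies, but the equations (3) are not. This allows compactness arguments that include the grazing trajectories.

An *$N$-path* is a solution $(a_0,\dots,a_{N+1};g_0,\dots,g_N)$ of (3), with all $a_k\in\partial\mathcal B$, whose flights lie in $\mathcal B$. Tangencies are allowed. Modulo the lattice, the $N$-paths form a compact set.

Let $\pi_k$ be the orthogonal projection of $\mathbb R^n$ onto $v_k^\perp$. A *variation* of an $N$-path consists of vectors $q_k\in T_{a_k}\partial\mathcal B$ for $1\le k\le N$ and $G_k\in T_{g_k}O(n+1)$ for $0\le k\le N$ such that, with $y_k=dv(G_k)$,
$$G_k=R_{a_k}G_{k-1}+dR(q_k)\,g_{k-1}\qquad(1\le k\le N),\tag{4}$$
$$\pi_k(q_{k+1}-q_k)=L_ky_k\qquad(1\le k<N).\tag{5}$$
The transverse displacement at the middle of the $k$th flight is
$$\xi_k=\pi_kq_k+\tfrac12L_ky_k=\pi_kq_{k+1}-\tfrac12L_ky_k,$$
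where for $k=0$ and $k=N$ we use whichever expression is defined. Put
$$Q_k=\xi_k\cdot y_k,\qquad E=\sum_{k=1}^N|q_k|^2+\sum_{k=0}^N|y_k|^2.$$
Then
$$Q_k-Q_{k-1}=q_k\cdot(y_k-y_{k-1})+\tfrac12L_k|y_k|^2+\tfrac12L_{k-1}|y_{k-1}|^2.\tag{6}$$

All of this makes sense for $\gamma=0$ as well.

**Definition 10 (Dispersing sets).** A compact set $\mathcal K$ of invertible unit matrices in $\mathfrak{so}(n+1)$ is *dispersing* for $(\mathcal B_0,\gamma_0)$ if there are $N\geq1$ and $\kappa>0$ such that
$$Q_N-Q_0\ge4\kappa E$$
for every variation of every $N$-path with parameters $\mathcal B_0$, $\gamma_0$ and $D\in\mathcal K$.

We use the same letters to compare two $N$-paths with the same parameters. Set
$$q_k=a_k'-a_k,\qquad G_k=g_k'-g_k,\qquad y_k=v_k'-v_k.$$
The paths are *$\delta$-close* if $|G_0|\le\delta$ and $|q_k|\le\delta$ for $1\le k\le N$. In that case let $\xi_k\perp v_k$ be the vector from the midpoint of the unprimed $k$th flight to the line of the primed one, and define $Q_k$ and $E$ as above. Note that $Q_k$ depends only on the two $k$th flights.

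**Proposition 11.** *Let $\mathcal K$ be dispersing for $(\mathcal B_0,\gamma_0)$. There are $\lambda_0>1$ and $\kappa_1>0$, depending only on $\mathcal B_0$, $N$ and $\kappa$, with the following property. Given $1<\lambda\le\lambda_0$ and any sufficiently small $\eta>0$, put*
$$F_k=Q_k-\eta|G_k|^2.$$
*Then there is $\delta>0$ such that*
$$F_N\ge\lambda F_0+\kappa_1\left(|\xi_N|^2+|y_N|^2\right)\tag{7}$$
*for any two $\delta$-close $N$-paths, provided that $\mathcal B$ is within $\delta$ of $\mathcal B_0$ in the $C^2$ sense, $|\gamma-\gamma_0|\le\delta$, and $\operatorname{dist}(D,\mathcal K)\le\delta$.*

*Proof.* We first claim that, given $\epsilon>0$, all sufficiently small $\delta$ give
$$Q_N-Q_0\ge3\kappa E-\epsilon|G_0|^2.\tag{8}$$
Otherwise take a sequence of counterexamples with $\delta\to0$, and put $\tau^2=|G_0|^2+\sum_{k=1}^N|q_k|^2$. Then $\tau>0$, since both sides of (8) vanish when $\tau=0$. All the $G_k$, $y_k$ and $\xi_k$ are $O(\tau)$.

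Along a subsequence, and modulo the lattice, the unprimed paths converge to an $N$-path with parameters $\mathcal B_0$, $\gamma_0$ and some $D\in\mathcal K$. We may also assume that $q_k/\tau$ and $G_k/\tau$ converge. The functions $a\mapsto R_a$ and $g\mapsto v(g)$ converge in $C^1$, and we have the exact identity $\pi_k(q_{k+1}-q_k)=L_k'\pi_ky_k$. The limit is therefore a variation, and $y_k/\tau$ and $\xi_k/\tau$ converge to its $y_k$ and $\xi_k$. This variation satisfies
$$4\kappa E\le Q_N-Q_0\le3\kappa E-\epsilon|G_0|^2.$$
Hence $E=0$ and $G_0=0$, which contradicts the normalization. This proves (8).

Next, we have
$$G_k=R_{a_k}G_{k-1}+(R_{a_k'}-R_{a_k})g_{k-1}',$$
and $R_{a_k}$ is orthogonal. So for small $\delta$ there is $C$, depending only on $\mathcal B_0$ and $N$, such that
$$|G_N|\le|G_0|+C\sqrt E,\qquad |Q_0|\le CE,\qquad |\xi_N|^2+|y_N|^2\le CE.$$
With $\theta=(\lambda-1)/2$, the first inequality gives $|G_N|^2\le(1+\theta)|G_0|^2+(1+\theta^{-1})C^2E$. Combining this with (8),
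$$F_N-\lambda F_0\ge\left[3\kappa-(\lambda-1)C-\eta(1+\theta^{-1})C^2\right]E+(\eta\theta-\epsilon)|G_0|^2.$$
Now take $\lambda_0=1+\kappa/C$ and $\kappa_1=\kappa/C$. For any $\eta$ with $\eta(1+\theta^{-1})C^2\le\kappa$, the choice $\epsilon=\eta\theta$ gives (7). ∎

Near a regular orbit segment the framed billiard map is smooth. By differentiation, (7) therefore also holds for tangent vectors along regular orbits.

**Proposition 12.** *Let $\mathcal K$ be dispersing for $(\mathcal B_0,\gamma_0)$. For all $(\mathcal B,\gamma,D)$ sufficiently close to $(\mathcal B_0,\gamma_0,\mathcal K)$, the level $M_D$ is chaotic with rate $\chi=(\log\lambda_0)/2N$. Apart from the $n-1$ largest and the $n-1$ smallest, its Lyapunov exponents tend uniformly to zero as the parameters approach $(\mathcal B_0,\gamma_0,\mathcal K)$.*

*Proof.* For two nearby points of a fan we have
$$\xi_0=\frac{L_0\,\pi_0v_0'}{2\,v_0\cdot v_0'},\qquad Q_0\ge\tfrac14L_0|y_0|^2,\qquad |G_0|\le C_0|y_0|.$$
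Apply Proposition 11 with $\lambda=\lambda_0$ and with $\eta$ so small that such pairs satisfy
$$F_0\ge\tfrac18L_{\min}|y_0|^2.\tag{9}$$

*Expansion.* Let $\zeta\neq0$ be tangent to a fan at a point with regular forward orbit. By (7) and (9),
$$0<\lambda^jF_0\le F_{jN}\le Q_{jN}\le C\,|dT^{jN}\zeta|^2.$$
Fans have dimension $n-1$. Together with time reversal, this proves property 1.

*Entropy.* Fix a small $\delta_1\le\delta$. Choose a finite partition $\mathcal P$ of $M_D$ on each atom of which the base point in the torus, the displacement $a_1-a_0\in\mathbb R^n$, and the direction $v_0$ vary by at most $\delta_1$. Put
$$\mathcal P_j=\bigvee_{k=0}^{jN}T^{-k}\mathcal P.$$
Take two regular points that lie in the same fan and in the same atom of $\mathcal P_j$.

We claim that $|q_k|\le\delta_1$ for $0\le k\le jN$. Indeed, $q_0=0$. If $|q_{k-1}|\le\delta_1$, then $|q_k|\le2\delta_1$, and $q_k$ is congruent modulo the lattice to a vector of length at most $\delta_1$. For small $\delta_1$ the two vectors coincide.

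Since also $|y_k|\le\delta_1$, we get $Q_k\le C\delta_1^2$ for $k\le jN$. Whenever $F_{iN}\ge0$ with $i<j$, it follows that $|G_{iN}|^2\le C\delta_1^2/\eta$, which is at most $\delta^2$ if $\delta_1$ is small. The two $N$-paths starting at time $iN$ are then $\delta$-close, and (7) gives $F_{(i+1)N}\ge\lambda F_{iN}\ge0$. By induction from (9),
$$\tfrac18L_{\min}\lambda^j|y_0|^2\le F_{jN}\le Q_{jN}\le C\delta_1^2.\tag{10}$$

Thus, up to a null set, each atom of $\mathcal P_j$ meets each fan in a set of diameter at most $C\lambda^{-j/2}$. By Proposition 9, the atom has $\mu_D$-measure at most $C\lambda^{-j(n-1)/2}$. The same bound, with another constant, holds for the normalized restriction of $\mu_D$ to any invariant set of positive measure. For that measure
$$H(\mathcal P_j)\ge\tfrac12j(n-1)\log\lambda-C.$$
Dividing by $jN+1$ and letting $j\to\infty$ proves property 2.

*The remaining exponents.* Now let $\lambda\in(1,\lambda_0]$ be arbitrary, and suppose that the parameters are close enough for (7) to hold. By time reversal it suffices to show that at most $n-1$ exponents exceed $(\log\lambda)/2N$. Let $V$ be the sum of the corresponding Oseledets spaces at a typical point. For $\zeta\in V$, the quantity $\lambda^{k/2N}|dT^{-k}\zeta|$ decays exponentially.

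Lift $\zeta$ to frames and put $Z_k=g_k^{-1}G_k$. By (4), $Z_k-Z_{k-1}=O(|q_k|)$, so $Z_k$ has a limit $Z$ as $k\to-\infty$. The variation of $X_k$ is $g_k[Z_k,D]g_k^{-1}$ and tends to zero, so $[Z,D]=0$. We may therefore replace $G_k$ by $G_k-g_kZ$, which gives another lift of $\zeta$. For this lift $\lambda^jF_{-jN}\to0$, and (7) yields $F_0\ge0$.

If $\dim V\ge n$, then some nonzero $\zeta\in V$ satisfies the $n-1$ linear conditions $\xi_0=-y_0$. For it,
$$0\le F_0=-|y_0|^2-\eta|G_0|^2.$$
Hence $y_0=\xi_0=0$ and $G_0=0$. Then $\pi_0q_0=0$, and $q_0=0$ because the collision is not tangential. So $\zeta=0$, a contradiction. ∎

## 5. Small moment of inertia in general Sinai tables

We now prove Theorem 5, which asserts that the levels with $\sigma(D)\ge\sigma_0$ are chaotic for small $\gamma$, and that $\liminf_{\gamma\to0}h_\mu(T)\ge h_0$.

*Proof of Theorem 5.* We first show that $\mathcal K=\{D:|D|=1,\ \sigma(D)\ge\sigma_0\}$ is dispersing for $(\mathcal B,0)$, with constants independent of $\sigma_0$.

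When $\gamma=0$, the reflection $R_a$ fixes $e_0$ and the direction of motion reflects specularly. Write $\nu_k=\nu_{a_k}$ and $b_k=v_k\cdot\nu_k\ge0$. Let $K=d\nu$, which is positive definite. Differentiating $v_k=v_{k-1}-2(v_{k-1}\cdot\nu_k)\nu_k$ gives
$$y_k-y_{k-1}=2b_kKq_k-2\left(y_{k-1}\cdot\nu_k+v_{k-1}\cdot Kq_k\right)\nu_k.\tag{11}$$
The first term on the right of (6) is thus $2b_k\,q_k\cdot Kq_k\ge0$.

Choose $N$ with $(N+1)L_{\min}>L_{\max}$, and suppose that $Q_N=Q_0$. Then all $y_k$ vanish, and (11) gives $b_kq_k=0$ and $v_{k-1}\cdot Kq_k=0$. The path is too long to be straight, so $b_j>0$ and $q_j=0$ for some $1\le j\le N$.

If $q_k=0$, then by (5) the vector $q$ at an adjacent collision is parallel to the flight between the two. If $b>0$ at that collision, then $q=0$. If $b=0$, then the direction $v$ is unchanged there, $q$ is parallel to $v$, and $v\cdot Kq=0$ again forces $q=0$. Hence $E=0$.

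The specular paths, together with the solutions $(q,y)$ of (5) and (11) having $E=1$, form a compact set that does not involve $D$. The function $Q_N-Q_0$ is positive on it, hence bounded below by some $4\kappa>0$. Proposition 12 now gives the first assertion, with $\chi$ depending only on $\mathcal B$. Let $M'$ be the union of the levels with $D\in\mathcal K$. Neither $M'$ nor $\mu$ depends on $\gamma$, and $\mu(M')\to1$ as $\sigma_0\to0$ because $n$ is odd.

It remains to compare the entropies. Keep $\lambda=\lambda_0$, $\eta$ and $\mathcal P_j$ from the proof of Proposition 12. For a regular $z\in M'$, let $\Gamma(z)$ be the set of $(n-1)$-dimensional spaces of framed tangent vectors $(q_0,G_0)$ on which
$$F_0\ge\kappa_1\left(|\xi_0|^2+|y_0|^2\right).$$
This set is compact and does not depend on $\gamma$. After decreasing $\kappa_1$, it contains the tangent space of the fan. On each of its spaces $|\xi_0|+|G_0|\le C|y_0|$, so $y_0$ is a linear coordinate and $F_0$ is comparable to $|y_0|^2$. By (7), $N$ steps of the dynamics carry $\Gamma(z)$ into $\Gamma(T^Nz)$. Define
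$$J_m(z)=\min_{\Gamma(z)}\log\left|\det(y_0\mapsto y_{mN})\right|.$$
This does not depend on the frame chosen at $z$, since right multiplication by the stabilizer of $D$ is an isometry that commutes with (3). Because $F$ increases, $J_m$ is bounded below uniformly in $m$ and in small $\gamma$.

Let $A$ be an atom of $\mathcal P_{jm}$. By (10), the map $v_0\mapsto v_{jmN}$ is injective on the regular points of $A$ in any one fan. Its Jacobian is at least $e^{S_j}$, where $S_j=\sum_{i=0}^{j-1}J_m\circ T^{imN}$. The change of variables formula and Proposition 9 give $\int_Ae^{S_j}\,d\mu_D\le C$. By Jensen's inequality,
$$\int_AS_j\,d\mu_D\le\mu_D(A)\log\frac{C}{\mu_D(A)}.$$
Sum over $A$, divide by $jmN$, let $j\to\infty$, and average over the levels. The result is
$$h_\mu(T)\ge\frac1{mN}\int_{M'}J_m\,d\mu.\tag{12}$$

Fix $m$ and let $\gamma\to0$. At every point that is regular for $\gamma=0$, the function $J_m$ converges to its value $J_m^0$ at $\gamma=0$.

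For $\gamma=0$, the pair $(q,y)$ evolves by the derivative of the specular billiard map. Each space in $\Gamma(z)$ projects to an $(n-1)$-dimensional space of exponentially growing vectors. By time reversal the stable space also has dimension $n-1$, so these projections form a compact family of complements to it. On their images, $|y|$ is comparable to $|(q,y)|$ up to a factor $v\cdot\nu$, which is subexponential along almost every orbit. By Oseledets' theorem, $J_m^0/mN$ therefore converges almost everywhere to the sum of the positive exponents of the specular map.

On every level, $(a,v)$ has the specular Liouville distribution. Applying Fatou's lemma to (12), first as $\gamma\to0$ and then as $m\to\infty$, we obtain
$$\liminf_{\gamma\to0}h_\mu(T)\ge\mu(M')\,h_0.$$
Finally let $\sigma_0\to0$. ∎

## 6. Screw motion among spherical scatterers

Let $n=3$ and $w=\gamma r\omega$. A unit velocity matrix has two double singular values $\sigma_1,\sigma_2$, with
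$$\sigma_1^2+\sigma_2^2=1,\qquad \sigma_1\sigma_2=|u\cdot w|.$$
The levels are thus labelled by $|u\cdot w|\in[0,\frac12]$. The top level consists of the screw states $w=\iota u$, $\iota=\pm1$. The sign $\iota$ is a locally constant function of the frame, and it alternates from flight to flight by Theorem 2.

On this level, (2) becomes a reflection law for the direction alone: *the normal component of $v$ is reversed, and its tangential component is rotated about $\nu$ through the angle $-\iota\beta$.* The next proposition shows that this law disperses once the adjacent half-flights are taken into account.

**Proposition 13.** *Assume hypothesis (a) of Theorem 6. Then every variation of a path of screw states satisfies $Q_k\ge Q_{k-1}$. If equality holds, then $y_{k-1}=y_k=0$. If in addition $q_k\ne0$, then the collision is tangential, and $\pi_{k-1}q_k$ and $\pi_kq_k$ are nonzero vectors tangent to the scatterer.*

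*Proof.* Choose the unit of length so that the scatterer being hit has radius 1. Use the signs $-$ and $+$ for the incoming and outgoing flights, and put $b=v^+\cdot\nu\in[0,1]$ and $t=\sqrt{1-b^2}$. Identify the tangent plane with $\mathbb C$ so that the rotation in the reflection law is multiplication by $e^{i\beta}$, and so that
$$v^\pm=te^{\pm i\alpha}\pm b\nu.$$
The planes $(v^\pm)^\perp$ have orthonormal bases
$$f_1^\pm=be^{\pm i\alpha}\mp t\nu,\qquad f_2^\pm=ie^{\pm i\alpha}.$$
The reflection law is a linear map $C_\nu$ that takes $v^-,f_1^-,f_2^-$ to $v^+,f_1^+,f_2^+$.

Write $q=x_1+ix_2$ and $y^\pm=p_1^\pm f_1^\pm+p_2^\pm f_2^\pm$. Moving the collision point by $q$ turns the normal by the infinitesimal rotation $\Omega x=(\nu\cdot x)q-(q\cdot x)\nu$. The reflection law is equivariant under rotations, so
$$y^+-\Omega v^+=C_\nu\left(y^--\Omega v^-\right).$$
Direct calculation gives
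$$\Omega v^\pm\cdot f_1^\pm=\pm cx_1+sx_2,\qquad \Omega v^\pm\cdot f_2^\pm=b(\pm cx_2-sx_1).$$
Hence there are numbers $p_1,p_2$ such that
$$p_1^\pm=p_1\pm cx_1,\qquad p_2^\pm=p_2\pm bcx_2.\tag{13}$$
We also have $q\cdot f_1^\pm=b(cx_1\pm sx_2)$ and $q\cdot f_2^\pm=cx_2\mp sx_1$. Therefore
$$q\cdot(y^+-y^-)=2bc^2(x_1^2+x_2^2)+2s(bx_2p_1-x_1p_2),$$
$$\tfrac12\left(|y^+|^2+|y^-|^2\right)=p_1^2+p_2^2+c^2x_1^2+b^2c^2x_2^2.$$
Let $L$ be the length of the shorter of the two flights. Substituting in (6) and using $b\le1$, we obtain
$$Q^+-Q^-\ge P(x_1,p_2)+P(bx_2,-p_1),\qquad P(x,p)=c^2(L+2b)x^2-2sxp+Lp^2.$$

The form $P$ is positive definite exactly when $L(L+2b)>\gamma^2$. The far end of the shorter flight lies on another scatterer, and its squared distance from the center of the present one is $1+2bL+L^2$. By (a) this exceeds $1+\gamma^2$. So $P$ is positive definite and $Q^+\ge Q^-$.

Equality forces $x_1=bx_2=p_1=p_2=0$, and then $y^\pm=0$ by (13). If also $q\ne0$, then $b=0$, and the projections of $q$ to $(v^\pm)^\perp$ are the nonzero tangent vectors $cx_2f_2^\pm$. ∎

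We can now prove Theorem 6: under (a) and (b), the levels near the screw level are chaotic, for $\mathcal B$ and for all nearby tables.

*Proof of Theorem 6.* Let $D_0$ be the velocity matrix of a screw state, and take $N=3$. By Proposition 13, every variation satisfies $Q_3\ge Q_0$.

Suppose that equality holds. Then all $y_k$ vanish, and (5) gives $\pi_kq_k=\pi_kq_{k+1}$ for $k=1,2$. By Proposition 13, either all of $q_1,q_2,q_3$ vanish or none does. In the second case all three collisions are tangential. For $k=1,2$, the tangent planes at $a_k$ and $a_{k+1}$ both contain the $k$th flight and the nonzero direction $\pi_kq_k$, so they coincide. At a tangential collision the path turns through the angle $\beta$. Thus $\beta$ is a coplanar angle, contrary to (b).

Hence $Q_3>Q_0$ whenever $E>0$. This argument used only (5) and the linearized reflection law, which are equations for $(q,y)$ alone. The paths, together with the solutions of these equations having $E=1$, form a compact set. So $\{D_0\}$ is dispersing for $(\mathcal B,\gamma)$.

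By the normal form of skew-symmetric matrices, each level with $|u\cdot w|$ close to $\frac12$ has a representative close to $D_0$. Proposition 12 shows that these levels are chaotic, for $\mathcal B$ and for all nearby tables. Their union has nonempty interior in $M$, so $h_\mu(T)>0$. ∎

*Proof of Proposition 7.* Since flights have bounded length, only finitely many triples of scatterers, modulo the lattice, can produce a coplanar angle. Let a triple have centers $z_i$ and radii $\varrho_i$. The points of contact with a common tangent plane are the projections of the $z_i$ to that plane. If the centers are collinear, so are these points, and no angle in $(0,\pi)$ arises. Otherwise the unit normal $\nu$ of the plane satisfies two independent linear equations
$$\nu\cdot(z_i-z_1)=\pm\varrho_i\pm\varrho_1,\qquad i=2,3.$$
Each choice of signs gives at most two unit solutions, so there are finitely many common tangent planes. This proves the first claim.

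The restatement of (a) for equal radii is immediate. Now let $\varrho=1$ and $1+d<\sqrt{1+\gamma^2}=1/c$. The shortest segment between a closest pair of scatterers meets no other scatterer, and a screw state moving along it has period 2. Both $\iota$ and $\nu$ change sign from one collision to the next, so every collision applies the same rotation to the transverse plane $\mathbb C$. By (13) with $b=1$, a collision followed by a flight acts on variations by
$$y^+=e^{i\beta}y^-+2ce^{i\alpha}q,\qquad q\mapsto q+d\,y^+.$$
This complex-linear map has determinant $e^{2i\alpha}$ and trace $2c(1+d)e^{i\alpha}$. Its eigenvalues are $e^{i\alpha}z^{\pm1}$, where $z+z^{-1}=2c(1+d)\in(0,2)$. They are distinct and have modulus 1, so the orbit is elliptic. ∎

Periodic arrays of disjoint balls with finite horizon are known to exist; see [E, NT] for explicit ones. We need arrays with prescribed gaps, and a random construction is convenient.

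*Proof of Corollary 8.* First let $n=3$. Fix $d_0>1+\sqrt{1+\gamma^2}$ and a large integer $\ell$. Take a Poisson process of intensity 1 on $\mathbb R^3/\ell\mathbb Z^3$, and retain the points that have no other point within distance $d_0$. The unit balls centered at the retained points satisfy (a).

For a point $x$, let $A_x$ be the event that the open ball $B(x,d_0+\frac12)$ contains exactly one Poisson point, and that this point lies in $B(x,\frac12)$. This event has a probability $p>0$ independent of $x$ and $\ell$. When it occurs, there is a retained point within distance $\frac12$ of $x$.

Modulo $\ell\mathbb Z^3$, there are $O(\ell^6)$ segments with endpoints in $\frac14\mathbb Z^3$ and length between $\ell/5$ and $\ell/3$. Each contains at least $\ell/(10d_0+5)$ points spaced $2d_0+1$ apart, and the corresponding events $A_x$ are independent. So with probability at least
$$1-C\ell^6(1-p)^{\ell/(10d_0+5)},$$
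every such segment passes within $\frac12$ of a retained point. This probability is positive for large $\ell$. Given any segment of length $\ell/4$, one of these grid segments lies in its $\frac14$-neighborhood. The given segment therefore meets the interior of a ball. We have obtained a Sinai table with $L_{\max}\le\ell/4$.

The triples of centers of unit balls that produce the coplanar angle $\beta$ depend smoothly on eight parameters, apart from a choice of sides: three for the plane, two for $a_2$, one for a direction, and two lengths. They form a null set in $\mathbb R^9$. In our table any such three centers would be less than $\ell$ apart, so they would come from three distinct Poisson points. This has probability zero. Thus (b) can be arranged as well, and Theorem 6 applies.

For $n>3$, use the table $\mathcal B\times\mathbb T^{n-3}$. The vectors $m_a$ lie in the span of $e_0,\dots,e_3$, so the corresponding $4\times4$ block $\bar X$ of $X$ evolves by the no-slip billiard in $\mathcal B$. This is the transverse factor of [CCCF]. On the unit sphere, the direction of $\bar X$ is uniformly distributed and independent of $|\bar X|$. Normalizing $\bar X$ therefore gives a factor map that carries Liouville measure to Liouville measure. The factor has positive entropy, and hence so does $T$. ∎

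## 7. Final comments: ergodicity and even dimensions

We have not proved that the chaotic levels are ergodic. By Theorem 2, ergodicity on individual levels is the most that one can ask of a no-slip billiard in dimension $n\ge3$. A proof would have to control the nearly neutral spin directions in the presence of singularities.

In even dimensions every velocity matrix has a kernel, so (1) gives no information. The examples of Corollary 8 in these dimensions are products. Our method does not apply to strictly convex scatterers there, and in particular it says nothing about the plane.

Finally, the product of a table from Theorem 6 with a line is a four-dimensional cylinder whose transverse dynamics has positive entropy. It provides a setting for the problem raised in [CCCF] of finding limit theorems for the height of a rough ball under gravity.
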